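\documentclass{amsart}
\usepackage{amsmath, amsfonts, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\ESO}{ESO}
\DeclareMathOperator{\lis}{lis}
\def\R{{\mathbb R}}
\def\al{\alpha}
\def\be{\beta}

\begin{document}

\title{Lower bounds for Erd\H{o}s-Szekeres on-line numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We disprove the conjecture of Boyer, Nelsen, Nelsen, Pfender,
  Reiland, and Solava that the Erd\H{o}s-Szekeres on-line number
  $\ESO(m,k)$ is asymptotic to $\lfloor k/2 \rfloor m$ for each fixed
  $k$.  For every odd $k \geq 5$ this number is at least
  $(\lfloor k/2 \rfloor + 1/16)\,m - o(m)$.  The proof includes an
  asymptotic solution, from an arbitrary starting position, of the
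  same game played with a fixed alphabet.
\end{abstract}

\subjclass[2020]{Primary 05D10; Secondary 05A05, 91A46}

\maketitle

\section{Introduction}\label{sec:intro}

Our purpose is to disprove the conjectured asymptotic formula for the
{\em Erd\H{o}s-Szekeres on-line numbers}.  These numbers were
introduced by Boyer, Nelsen, Nelsen, Pfender, Reiland, and Solava
\cite{boyer} and are defined by a game in which two players place
points in the plane.  In each turn player A names a new
$x$-coordinate, and player B answers with a $y$-coordinate.  A set of
points is an {\em up-run\/} if its $y$-coordinates weakly increase
from left to right, and a {\em down-run\/} if they strictly decrease.
The game stops when it has produced an up-run of $m$ points or a
down-run of $k$ points.  Player A wants this to happen early and
player B wants it to happen late.  The number of turns under optimal
play is denoted $\ESO(m,k)$.

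By the theorem of Erd\H{o}s and Szekeres \cite{erdos.szekeres}, the
game lasts at most $(m-1)(k-1)+1$ turns, and it can last this long if
the $x$-coordinates are announced in advance.  The on-line number
therefore measures what A gains by adapting to the answers.  The same
theorem has given rise to other games, in which the players take turns
extending a sequence \cite{harary, albert, pudwell} or in which
comparisons are counted \cite{balogh}, but we will not consider these.

It was proved in \cite[Thms.~1 and 2]{boyer} that
\[
  \lfloor k/2 \rfloor (m-k+5) - 3 \ \leq \ \ESO(m,k) \ \leq \ (m-1)(k-1)
\]
for $m \geq k \geq 4$, and we know of no later improvement of the
leading terms.  For the lower bound, B fixes $k-1$ heights before the
game begins and never uses any others, which rules out a down-run of
length $k$.  This restricted game lasts $\lfloor k/2 \rfloor m +
O(k^2)$ turns \cite[\S 3]{boyer}, the reason being that A can keep the
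lower half of the heights to the left of the upper half.  Boyer et
al.\ conjectured that the leading term is the same in the unrestricted
game.  More precisely, \cite[Conj.~3]{boyer} states that
\[
  \ESO(m,k) \ = \ \lfloor k/2 \rfloor\, m + O(k^2) + o(mk)
\]
for $m \geq k$, so that $\ESO(m,k)/m$ tends to $\lfloor k/2 \rfloor$
for each fixed $k$.  They confirmed the first non-trivial case by
showing that $\ESO(m,3) = m + (6m)^{1/3} + O(1)$
\cite[Thm.~4]{boyer}.

We show that the conjecture fails for every odd $k \geq 5$.  In fact,
Theorem~\ref{thm:main} gives the bound
\[
  \ESO(m,k) \ \geq \ \left( \lfloor k/2 \rfloor + \tfrac{1}{16}
  \right) m - O_k(m^{9/10})
\]
for all such $k$.  Player B still uses only $k-1$ heights.  However,
one of them is held in reserve for a positive fraction of the game,
and its place among the other heights is selected after B has seen how
A arranges the points.  We also prove that no strategy with $k-1$
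heights can make the game last more than $\lceil km/2 \rceil$ turns,
no matter when the heights are selected.  Strategies of this kind
therefore refute the conjectured leading term exactly when $k$ is odd
and at least $5$.  Our results do not decide the even cases of the
unrestricted game, or the weaker assertion that $\ESO(m,k)/(km)$ tends
to $1/2$ when both $k$ and $m/k$ tend to infinity.

The difficulty in proving lower bounds is that A may return to any
part of the configuration at any time.  We handle this with a class of
statistics on words that we call {\em scores}.  The class contains the
length of the longest up-run and is closed under sums, maxima, and a
concatenation product.  We prove that B can keep a score sublinear
against every opponent, provided that finitely many inequalities can
be satisfied.  These inequalities only involve opponents who stay at
one place and send a fixed set of heights to the left and the
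remaining heights to the right.  The proof applies Blackwell's
approachability argument \cite{blackwell} along all branches of a tree
that records the moves of A.

The sections are arranged as follows.  Section~\ref{sec:scores}
translates the game into the language of words, introduces scores, and
states the criterion for keeping a score small.  In
Section~\ref{sec:fixed} we use this criterion to find the asymptotic
value of every position of the game with a fixed alphabet.
Section~\ref{sec:odd} contains the lower bound for odd $k$, as well as
the upper bound for strategies with $k-1$ heights.  The criterion
itself is proved in Section~\ref{sec:tame}.

\section{Words and scores}\label{sec:scores}

\subsection{The game on words}

If the $y$-coordinates are read from left to right, then a position of
the game becomes a word $w$ of real numbers.  A {\em gap\/} of $w$ is
a factorization $w = uv$, where $u$ or $v$ may be empty.  In each turn
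A selects a gap and B inserts a letter there.  Up-runs are weakly
increasing subsequences, and down-runs are strictly decreasing
subsequences.  We write $|w|$ for the length of $w$ and $\lis(w)$ for
the maximal length of an up-run.  The maximal length of an up-run with
all letters in the interval $[y,z]$ is denoted $\lis_{[y,z]}(w)$.

Our strategies repeat letters, as the rules in \cite{boyer} allow.
This is only a convenience.  If B plays the point $(x, y+\epsilon x)$
in place of $(x,y)$, where $0 < x < 1$ and $\epsilon>0$ is smaller
than the distance between any two letters, then all heights become
distinct and the runs do not change.

Set $[s] = \{1,\dots,s\}$.  The {\em content\/} of a word $u$ on the
alphabet $[s]$ is the vector in $\R^s$ that counts the occurrences of
each letter.  For $\al \in \R^s$ we let $\al(u)$ be the dot product of
$\al$ with this vector.  In particular, $\al(y)$ is the $y$-th
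coordinate of $\al$.

\subsection{Scores}

\begin{defn}\label{def:score}
  A {\em rule\/} is a non-empty sequence $\sigma = (\al_1,\dots,\al_d)$
  of vectors in $\R^s$.  Its value on a word $w$ on $[s]$ is
  \[
    \sigma(w) \ = \ \max_{w = u_1 u_2 \cdots u_d}
    \big( \al_1(u_1) + \dots + \al_d(u_d) \big) \,,
  \]
  where empty factors are allowed.  A {\em score\/} is a function $F$
  on words that is the maximum of finitely many rules.  It has {\em
    size at most $K$\/} if these rules can be chosen to contain at
  most $K$ vectors in total, with all coordinates in $[-K,K]$.  The
  {\em growth rate\/} of $F$ at $\ell, r \in \R_{\geq 0}^s$ is
  \[
    F^\infty(\ell,r) \ = \ \max\, ( \al_i \cdot \ell + \al_{i'} \cdot r ) \,,
  \]
  where the maximum is over all rules $(\al_1,\dots,\al_d)$ of $F$ and
  all $1 \leq i \leq i' \leq d$.
\end{defn}

\begin{example}\label{ex:lis}
  Any real multiple of $|w|$ is given by a rule with one vector.  For
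  $y \leq z$ in $[s]$, the function $\lis_{[y,z]}$ is given by the
  rule $(e_y, e_{y+1}, \dots, e_z)$ of standard basis vectors.  Its
  growth rate is
  \[
    \lis_{[y,z]}^\infty(\ell,r) \ = \ \max_{y \leq y' \leq z' \leq z}
    (\ell_{y'} + r_{z'}) \,.
  \]
\end{example}

The {\em concatenation product\/} of two scores $F$ and $G$ is defined
by $(F * G)(w) = \max_{w = uv} (F(u) + G(v))$.

\begin{lemma}\label{lem:score}
  {\rm(a)} Let $F$ be a score and let $u$ and $v$ be words with
  contents $\ell$ and $r$.  Then $F(u^n v^n) = n\, F^\infty(\ell,r) +
  O(1)$ as $n \to \infty$.  The function $F^\infty$ does not depend on
  the rules used to present $F$.\smallskip

  \noindent{\rm(b)} Sums, maxima, and non-negative multiples of scores
  are scores, and these operations commute with $F \mapsto
  F^\infty$.\smallskip

  \noindent{\rm(c)} If $F$ and $G$ are scores, then so is $F*G$, and
  \[
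    (F*G)^\infty(\ell,r) = \max \big\{ F^\infty(\ell,r),\
    F^\infty(\ell,0) + G^\infty(0,r),\ G^\infty(\ell,r) \big\} \,.
  \]
\end{lemma}
\begin{proof}
  By placing $u^n$ in factor $i$ and $v^n$ in factor $i'$, we obtain
  $F(u^n v^n) \geq n F^\infty(\ell,r)$.  Conversely, the value of any
  factorization of $u^n v^n$ changes by $O(1)$ when each cut that is
  interior to a copy of $u$ or $v$ is moved to the start of that copy.
  After this move, let $i$ maximize $\al_i \cdot \ell$ among the
  factors that contain a copy of $u$, and choose $i'$ in the same way
  for $v$.  (If $u$ or $v$ is empty, take $i=i'$.)  Then $i \leq i'$,
  and the value is at most $n(\al_i \cdot \ell + \al_{i'} \cdot r)$.
  It follows that $F$ determines $F^\infty$ on integer vectors, and
  hence everywhere by homogeneity and continuity.  This proves (a).

  Any two factorizations of a word have a common refinement.  The sum
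  of two rules $(\al_1,\dots,\al_d)$ and $(\be_1,\dots,\be_e)$ is
  therefore the maximum of the rules obtained by listing the vectors
  $\al_i + \be_{i'}$ along a monotone lattice path from $(1,1)$ to
  $(d,e)$.  Closure under maxima and non-negative multiples is clear,
  and the rest of (b) follows from (a).  Finally, $F*G$ is presented
  by all concatenations of a rule of $F$ with a rule of $G$.  The
  three terms in (c) correspond to whether both, one, or none of the
  indices $i \leq i'$ belong to the rule of $F$.
\end{proof}

For $p \in \R^s_{\geq 0}$ and $X \subset [s]$, let $|p|$ be the sum of
the coordinates of $p$, and let $p_X$ be the vector that agrees with
$p$ on $X$ and vanishes outside $X$.

\begin{defn}\label{def:tame}
  A score $F$ is {\em tame\/} if, for every subset $X \subset [s]$,
  there is a non-zero vector $p \in \R^s_{\geq 0}$ such that
  $F^\infty(p_X,\, p - p_X) \leq 0$.
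\end{defn}

To interpret this condition, suppose that A always selects a gap next
to the newest letter, to the right of it if the letter belongs to $X$
and to the left of it otherwise.  If B repeats a sequence of letters
with content $p$, then the resulting words have the form $u^n v^n$,
where $u$ and $v$ have contents $p_X$ and $p-p_X$.  Tameness thus
concerns $2^s$ very special opponents.  The next result, proved in
Section~\ref{sec:tame}, says that no others need to be considered.

\begin{thm}\label{thm:tame}
  For all positive integers $s$ and $K$ there is a constant $c$ with
  the following property.  If $F$ is a tame score on $[s]$ of size at
  most $K$ and $N \geq 1$, then B has a strategy, starting from the
  empty word and using letters from $[s]$, such that $F(w) \leq c\,
  N^{4/5}$ holds after each of the first $N$ turns.
\end{thm}

\section{The game with a fixed alphabet}\label{sec:fixed}

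In this section B must use letters from $[s]$.  Fix a positive integer
$M$ and a word $w$ on $[s]$ with $\lis(w) \leq M$.  For a gap $x$
given by $w = uv$ we set
\[
  a_x(y) = \lis_{[1,y]}(u) \,, \qquad c_x(z) = \lis_{[z,s]}(v) \,,
  \qquad \rho_x(y,z) = M - a_x(y) - c_x(z) \,.
\]
The function $a_x$ is weakly increasing and $c_x$ is weakly
decreasing.  For $y \leq z$ we have $\rho_x(y,z) \geq M - \lis(w) \geq
0$, and $\rho_x(y,z)$ can only grow when the interval $[y,z]$ is
enlarged.

\begin{defn}
  A {\em cover\/} of $[s]$ is a set $\Gamma$ of pairs $(y,z)$ with $1
  \leq y \leq z \leq s$, such that every letter occurs in at least one
  pair.  The {\em value\/} of $w$ is the integer
  \[
    V_M(w) \ = \ \min_{x,\, \Gamma} \sum_{(y,z) \in \Gamma} \rho_x(y,z) \,,
  \]
  where $x$ runs over the gaps of $w$ and $\Gamma$ over the covers of
  $[s]$.
\end{defn}

\begin{lemma}\label{lem:dual}
  For every gap $x$ and subset $X \subset [s]$ there is a vector $p
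  \in \R^s_{\geq 0}$ such that $|p| \geq V_M(w)$ and
  $\lis^\infty_{[y,z]}(p_X,\, p-p_X) \leq \rho_x(y,z)$ for all $y \leq
  z$.
\end{lemma}
\begin{proof}
  Let $p \geq 0$ maximize $|p|$ subject to the constraints $p_y \leq
  \rho_x(y,y)$ for $y \in [s]$, and $p_y + p_z \leq \rho_x(y,z)$ for
  $y<z$ with $y \in X$ and $z \notin X$.  The constraint matrix
  consists of an identity matrix and the incidence matrix of a
  bipartite graph.  It is totally unimodular, so the dual linear
  program has an integral optimal solution \cite[Ch.~19]{schrijver}.
  The pairs $(y,z)$ with non-zero multiplicity in this solution form a
  cover.  Since $\rho_x \geq 0$, duality gives $|p| \geq V_M(w)$.  The
  remaining inequalities follow from Example~\ref{ex:lis}, the
  constraints, and the monotonicity of $\rho_x$.
\end{proof}

\begin{thm}\label{thm:value}
  Assume that the game starts from $w$, and set $V = V_M(w)$.\smallskip

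  \noindent{\rm(a)} Player A can force an up-run of length $M+1$
  within $V+1$ turns.\smallskip

  \noindent{\rm(b)} Player B can play $V$ turns in such a way that all
  up-runs have length at most $M + O(M^{9/10})$.  The implied constant
  depends only on $s$.
\end{thm}
\begin{proof}
  Let $x$ and $\Gamma$ attain the minimum $V$, and assign each letter
  of $[s]$ to one pair of $\Gamma$ that contains it.  Player A starts
  at $x$.  Afterwards A selects the gap just to the right of the
  newest letter if this letter is the first entry of its pair, and the
  gap just to the left of it otherwise.  The inserted letters assigned
  to $(y,z)$ then form an up-run, which can be extended by $a_x(y) +
  c_x(z)$ letters of $w$.  After $V+1$ turns some pair has received
  more than $\rho_x(y,z)$ letters.  This proves (a).

  For (b) we may assume that $V>0$.  To each gap $x$ of $w$ we
  associate the score
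  \[
    F_x(u) \ = \ \max_{y \leq z} \Big( \lis_{[y,z]}(u) -
    \min\{ \rho_x(y,z)/V,\, 1 \}\, |u| \Big) \,,
  \]
  which has size at most $s^3$.  Given $X \subset [s]$, let $p$ be the
  vector from Lemma~\ref{lem:dual}.  The number
  $\lis^\infty_{[y,z]}(p_X,\,p-p_X)$ is at most $|p|$, and it is also
  at most $\rho_x(y,z) \leq \rho_x(y,z)\,|p|/V$.  Hence $F_x$ is tame.

  Set $h = \lceil M^{9/10} \rceil$.  Since $|w| \leq sM$, the gaps of
  $w$ can be divided into $O(M^{1/10})$ groups, each consisting of at
  most $h$ consecutive gaps.  For each group $G$, choose a gap $x(G)
  \in G$, and let $u_G$ be the word formed by the new letters that lie
  in the gaps of $G$.  Every move of A selects a gap in exactly one of
  the words $u_G$.  Player B answers it according to a separate copy,
  for this group, of the strategy that Theorem~\ref{thm:tame} provides
  for $F_{x(G)}$ and $N = V$.  Since $V \leq sM$, we have
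  $F_{x(G)}(u_G) \leq O(M^{4/5})$ for all $G$ after $V$ turns.

  Let $P$ be an up-run in the final word, and let $e \leq M$ be the
  number of its letters that come from $w$.  Assume that $P$ meets
  $u_G$, let $y \leq z$ be its first and last letters in $u_G$, and
  set $x = x(G)$.  The letters of $P$ to the left of $G$ are at most
  $y$, those to the right of $G$ are at least $z$, and fewer than $h$
  letters of $w$ lie between the gaps of $G$.  We deduce that $e \leq
  a_x(y) + c_x(z) + h$, or equivalently $\rho_x(y,z) \leq M - e + h$.
  Therefore $P$ contains at most $(M-e+h)\,|u_G|/V + O(M^{4/5})$
  letters from $u_G$.  Using that $\sum_G |u_G| = V$, we conclude that
  the length of $P$ is at most
  \[
    e + (M-e+h) + O(M^{1/10} \cdot M^{4/5}) \ = \ M + O(M^{9/10}) \,.
    \qedhere
  \]
\end{proof}

\begin{example}
  The empty word has value $\lceil s/2 \rceil M$.  For $s = k-1$ we
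  recover the leading term $\lfloor k/2 \rfloor m$ of the restricted
  game, which was obtained with a sharper error term in \cite[\S
  3]{boyer}.  The strategy in part (a) extends the strategy for A used
  there.
\end{example}

When the alphabet has even size $s = 2j$, we define
\[
  C(w) \ = \ \max_x \, \sum_{i=1}^j \big( a_x(2i-1) + c_x(2i) \big) \,.
\]

\begin{lemma}\label{lem:even}
  If $s = 2j$, then $V_M(w) \geq \min \{\, jM - C(w),\ (j+1)(M -
  \lis(w)) \,\}$.
\end{lemma}
\begin{proof}
  A cover with more than $j$ pairs contributes at least
  $(j+1)(M-\lis(w))$.  Any other cover is a perfect matching of
  $[2j]$.  List its first entries as $y_1 < \dots < y_j$ and its
  second entries as $z_1 < \dots < z_j$.  Every letter smaller than
  $y_i$ belongs to a pair with first entry in $\{y_1,\dots,y_{i-1}\}$,
  so $y_i \leq 2i-1$.  The pairs with second entries $z_1,\dots,z_i$
  contain $2i$ letters, so $z_i \geq 2i$.  By the monotonicity of
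  $a_x$ and $c_x$, the cover contributes $jM - \sum_i (a_x(y_i) +
  c_x(z_i)) \geq jM - C(w)$.
\end{proof}

\section{Down-runs of odd length}\label{sec:odd}

\subsection{A reserved letter}

Let $k = 2j+1$ with $j \geq 2$, and set $s = 2j$ and $t = 2j-1$.  In
view of Lemma~\ref{lem:even}, player B would like to reach a word on
$[s]$ for which $C(w)$ is substantially smaller than $|w|$.  To
achieve this, B first plays on the alphabet $[t]$ and later adjoins a
letter $q - \frac12$, where $q \in [s]$.  When the enlarged alphabet
is identified with $[s]$, a word $w$ on $[t]$ becomes the word
$w^{(q)}$ obtained by adding $1$ to all letters that are at least $q$.
Set $C_q(w) = C(w^{(q)})$.  This is a score on $[t]$ of the form
\begin{equation}\label{eqn:Cq}
  C_q \ = \ \Big( \sum_{y \in A_q} \lis_{[1,y]} \Big) *
  \Big( \sum_{z \in B_q} \lis_{[z,t]} \Big) \,.
\end{equation}
We need four values of $q$, for which the sets $A_q$ and $B_q$ are as
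follows.  Here $I_0 = \{2,4,\dots,t-1\}$ and $I_1 = \{1,3,\dots,t\}$
are the sets of even and odd letters, of cardinalities $j-1$ and $j$.
\[
  \renewcommand{\arraystretch}{1.25}
  \begin{array}{c|c|c}
    q & A_q & B_q \\ \hline
    1 & I_0 & I_1 \\
    2 & I_0 \cup \{1\} & (I_1 \smallsetminus \{1\}) \cup \{2\} \\
    s-1 & (I_1 \smallsetminus \{t\}) \cup \{t-1\} & I_0 \cup \{t\} \\
    s & I_1 & I_0
  \end{array}
\]

\begin{example}
  Let $k=5$, in which case $C_2 = C_3$.  The following values are
  correct up to $O(1)$.
  \[
    \renewcommand{\arraystretch}{1.2}
    \begin{array}{c|c|ccc}
      w & |w| & C_1(w) & C_2(w) & C_4(w) \\ \hline
      (12)^n & 2n & n & 2n & 2n \\
      (22)^n\, (11133)^n & 7n & 7n & 6n & 7n \\
      (23)^n & 2n & 2n & 2n & n
    \end{array}
  \]
  Each of these words has a profitable place for the reserved letter,
  but no place is profitable for all of them.
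\end{example}

The minimum of several scores need not be a score, so we work with a
weighted average.

\begin{prop}\label{prop:reserve}
  Set $S = \frac{1}{10}(C_1 + 4\,C_2 + 4\,C_{s-1} + C_s)$.  Then
  \[
    F(w) \ = \ \max \left\{ \lis(w) - \frac{|w|}{j - \frac14}\,, \ \
    S(w) - \Big( 1 - \frac{1}{10j} \Big) |w| \right\}
  \]
  is a tame score on $[t]$.
\end{prop}
\begin{proof}
  Lemma~\ref{lem:score} shows that $F$ is a score.  Fix $X \subset
  [t]$.  It suffices to find $p \in \R^t_{\geq 0}$ such that the
  vectors $\ell = p_X$ and $r = p - p_X$ satisfy
  \begin{equation}\label{eqn:goal}
    j - \tfrac14 \leq |p| \leq j \,, \qquad \lis^\infty(\ell,r) \leq 1
    \,, \qquad S^\infty(\ell,r) \leq |p| - \tfrac{1}{10} \,.
  \end{equation}
  Write $\Lambda[y,z] = \lis^\infty_{[y,z]}(\ell,r)$, $L(y) =
  \max_{y' \leq y} \ell_{y'}$, and $R(z) = \max_{z' \geq z} r_{z'}$.
  By (\ref{eqn:Cq}) and Lemma~\ref{lem:score}, the growth rate
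  $C_q^\infty(\ell,r)$ is the largest of the three numbers
  \[
    E_1 = \sum_{y \in A_q} \Lambda[1,y] \,, \qquad
    E_2 = \sum_{y \in A_q} L(y) + \sum_{z \in B_q} R(z) \,, \qquad
    E_3 = \sum_{z \in B_q} \Lambda[z,t] \,.
  \]
  Reversing a word and replacing each letter $y$ with $2j-y$ preserves
  $\lis$ and interchanges $C_q$ with $C_{s+1-q}$, so it also preserves
  $S$.  By Lemma~\ref{lem:score}(a) we may therefore replace $X$ with
  $X^* = \{ 2j - y \mid y \in [t] \smallsetminus X \}$.  Since $t \in
  X$ is equivalent to $1 \notin X^*$, two cases remain.\smallskip

  \noindent{\bf Case 1:} Assume that $1 \notin X$.  Take $p =
  (\frac34, \frac12, \dots, \frac12)$, so that $|p| = j - \frac14$.
  We have $\ell_1 = 0$ and $r_1 = \frac34$, while $\ell_y + r_y =
  \frac12$ for $y \geq 2$.  It follows that $\Lambda[y,z] \leq 1$ for
  all $y \leq z$, that $\Lambda[1,1] = \Lambda[1,2] = \frac34$, and
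  that $\Lambda[t,t] = \frac12$.  We also have $L(1) = 0$ and $R(1) =
  \frac34$, and all other values of $L$ and $R$ are at most $\frac12$.
  This gives the following upper bounds.
  \[
    \renewcommand{\arraystretch}{1.3}
    \begin{array}{c|ccc}
      q & E_1 & E_2 & E_3 \\ \hline
      1 & j-1 & j-\frac14 & j-\frac12 \\
      2 & j-\frac12 & j-\frac12 & j-\frac12 \\
      s-1 & j-\frac14 & j-\frac12 & j-\frac12 \\
      s & j-\frac14 & j-1 & j-1
    \end{array}
  \]
  All four growth rates are at most $|p|$, and $C_2^\infty(\ell,r)
  \leq |p| - \frac14$.  Since $C_2$ has weight $\frac{4}{10}$ in $S$,
  we obtain (\ref{eqn:goal}).\smallskip

  \noindent{\bf Case 2:} Assume that $1 \in X$ and $t \notin X$.  The
  same is then true for $X^*$, and $|X| + |X^*| = 2j-1$, so we may
  assume that $|X| \leq j-1$.  Let $p$ be the indicator vector of a
  set of $j$ letters outside $X$.  Then $|p| = j$ and $\ell = 0$, so
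  $L = 0$ and all values of $R$ and $\Lambda$ are at most $1$.  Hence
  all four growth rates are at most $j$.  Furthermore $\Lambda[1,1] =
  p_1 = 0$.  Since $1 \in A_s$ and $|B_s| = j-1$, this implies that
  $C_s^\infty(\ell,r) \leq j-1$, and (\ref{eqn:goal}) follows.
\end{proof}

\subsection{The lower bound}

\begin{thm}\label{thm:main}
  Let $k \geq 5$ be a fixed odd integer.  Then
  \[
    \ESO(m,k) \ \geq \ \left( \frac{k-1}{2} + \frac{1}{16} \right) m -
    O(m^{9/10}) \,.
  \]
  In particular, \cite[Conj.~3]{boyer} is false.
\end{thm}
\begin{proof}
  Let $M$ be a large integer and set $N = \lfloor \frac34 (j -
  \frac14) M \rfloor$.  During the first $N$ turns B uses the alphabet
  $[t]$ and follows the strategy given by Theorem~\ref{thm:tame} and
  Proposition~\ref{prop:reserve}.  The resulting word $w$ satisfies
  \[
    \lis(w) \leq \tfrac34 M + O(M^{4/5}) \qquad \text{and} \qquad
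    S(w) \leq N - \frac{N}{10j} + O(M^{4/5}) \,.
  \]
  In particular $\lis(w) \leq M$.  Player B now chooses $q \in
  \{1,2,s-1,s\}$ with $C_q(w) \leq S(w)$ and adjoins the letter $q -
  \frac12$.  Since $j \geq 2$, we have $N/(10j) \geq \frac{21}{320} M
  - 1 \geq \frac{1}{16} M - 1$, and therefore
  \[
    N + jM - C(w^{(q)}) \ \geq \ (j + \tfrac{1}{16})\, M - O(M^{4/5}) \,.
  \]
  The identity $\frac34 (j - \frac14) + \frac14 (j+1) = j +
  \frac{1}{16}$ similarly gives
  \[
    N + (j+1)(M - \lis(w^{(q)})) \ \geq \ (j + \tfrac{1}{16})\, M -
    O(M^{4/5}) \,.
  \]
  By Lemma~\ref{lem:even} and Theorem~\ref{thm:value}(b), player B can
  continue on the enlarged alphabet until at least $(j +
  \frac{1}{16}) M - O(M^{4/5})$ turns have been played in total, while
  keeping the length of every up-run at most $M + c' M^{9/10}$.  Here
  $c'$ depends only on $k$.  No down-run of length $k$ occurs, because
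  only $k-1$ letters are used.  The theorem follows by taking $M$ to
  be the largest integer for which $M + c' M^{9/10} < m$.
\end{proof}

\subsection{Strategies with $k-1$ letters}

The next result applies to both parities of $k$ and limits what can be
gained by reserving letters.

\begin{prop}\label{prop:upper}
  Let $k \geq 2$.  Assume that B uses at most $k-1$ distinct letters,
  which may be chosen freely during the game.  Then A can force an
  up-run of length $m$ within $\lceil km/2 \rceil$ turns.
\end{prop}
\begin{proof}
  Player A maintains a factorization $w = uv$ and always selects this
  gap.  Each inserted letter is then either appended to $u$ ({\em sent
    left\/}) or prepended to $v$ ({\em sent right\/}).  For $y \in \R$
  set $a(y) = \lis_{(-\infty,y]}(u)$ and $c(y) =
  \lis_{[y,\infty)}(v)$.  These numbers never decrease.  Sending $y$
  left increases $a(y)$ by one, and sending it right increases $c(y)$
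  by one.

  Group the distinct letters into pairs in the order of their first
  appearance.  Once both letters of a pair have appeared, the smaller
  one is always sent left and the larger one right.  A letter $y$
  whose partner has not yet appeared is sent left if $a(y) \leq c(y)$
  and right otherwise.

  Set $M = m-1$ and assume that $\lis(w) \leq M$ after $N$ turns.  The
  quantity $\delta = \max_y \min \{a(y), c(y)\}$ never decreases and
  is at most $M/2$.  By the monotonicity of $a$ and $c$ as functions
  of $y$, we always have $a(y) + c(y) \geq \delta$ for all $y \in \R$.

  Consider a pair in which $y$ appears before $z$.  Let $a_0$, $c_0$,
  $\delta_0$ be the values of $a(y)$, $c(y)$, $\delta$ just before $y$
  first appears, and let $\delta_1$ be the value of $\delta$ just
  before $z$ first appears.  We claim that the pair accounts for at
  most $M + 1 + \delta_1 - \delta_0$ turns.  Suppose that $z < y$; the
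  other case is symmetric.  At the end we have $a(z) + c(y) \leq M$,
  so the copies of $z$ and the copies of $y$ sent right number at most
  $M - c_0$.  This proves the claim if no copy of $y$ is sent left.
  Otherwise, just before the last such copy is played we have $a(y)
  \leq c(y)$, hence $a(y) \leq \delta_1$.  At most $\delta_1 + 1 -
  a_0$ copies of $y$ are therefore sent left, and the claim follows
  from $a_0 + c_0 \geq \delta_0$.

  In the same notation, a last letter without a partner accounts for
  at most $M - a_0 - c_0 \leq M - \delta_0$ turns.  The value
  $\delta_1$ of each pair is at most the value $\delta_0$ of any later
  letter.  If there are $i$ complete pairs, we obtain $N \leq i(M+1) +
  M/2$ when all letters have partners, and $N \leq i(M+1) + M$
  otherwise.  We have $2i \leq k-1$ in the first case and $2i+1 \leq
  k-1$ in the second.  In both cases $N \leq (km-1)/2$.
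\end{proof}

\begin{remark}
  When $k$ is even, Proposition~\ref{prop:upper} matches the leading
  term of the lower bound in \cite{boyer}, so any counterexample must
  use more than $k-1$ letters.  When $k$ is odd, the constant
  $\frac{1}{16}$ in Theorem~\ref{thm:main} cannot be raised above
  $\frac12$ by strategies with $k-1$ letters.  We have not tried to
  optimize it.
\end{remark}

\section{Strategies for tame scores}\label{sec:tame}

In this section we prove Theorem~\ref{thm:tame}.  All implied
constants depend only on $s$ and $K$.  Since $F(w) \leq K|w|$, we may
assume that $N$ is large.  Consider the game of $N$ turns that B wins
if $F(w) \leq c\,N^{4/5}$ holds after every turn.  This is a finite
game with perfect information, so one of the players has a
deterministic winning strategy.  It is therefore enough to give a
randomized strategy for B that wins with positive probability against
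each deterministic strategy for A.

\subsection{The tree of regions}

Set $b = \lceil \sqrt{N}\, \rceil$.  A {\em node\/} is a finite
sequence of elements of $\{0,1,\dots,b\}$.  Its {\em depth\/} is its
length, and its {\em children\/} are the $b+1$ sequences obtained by
appending one element.  During the game we attach to some of the nodes
an open interval of the $x$-axis, called its {\em region}.  The region
of the root is the whole axis.  Once a node has a region, the first
$b$ letters played in that region {\em belong\/} to the node, which is
then called {\em full}.  These letters divide the region into $b+1$
intervals, which become the regions of the children, in left to right
order.

At any time, each letter belongs to exactly one node, and each gap
lies in the region of exactly one node that is not full.  There are at
most $N/b \leq \sqrt N$ full nodes, so every node with a region has
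depth at most $\sqrt N$.  If two nodes have regions and neither is an
ancestor of the other, then the regions are disjoint, and their order
on the axis is the lexicographic order of the nodes.

\subsection{The strategy}

Fix rules that present $F$ with size at most $K$.  Let $\Pi$ be the
set of pairs $(\al_i,\al_{i'})$ with $i \leq i'$ taken from one of
these rules.  For a probability vector $p \in \R^s$ and $\theta \in
[0,1]^s$, define $g(p,\theta) \in \R^\Pi$ by
\[
  g(p,\theta)_{\al,\be} \ = \ \sum_{y=1}^s p_y \big( \theta_y\, \al(y)
  + (1-\theta_y)\, \be(y) \big) \,.
\]
This vector has Euclidean norm at most $K^2$.  Since $F$ is tame, we
can choose for each $X \subset [s]$ a probability vector $p^X$ such
that all coordinates of $g(p^X, 1_X)$ are non-positive, where $1_X$ is
the indicator vector of $X$.  The coordinates indexed by pairs
$(\al,\al)$ show that
\begin{equation}\label{eqn:far}
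  \al \cdot p^X \ \leq \ 0
\end{equation}
for every $X$ and every vector $\al$ in the rules.

When a node $\nu$ receives its region, we also give it a vector $Q_\nu
\in \R^\Pi_{\geq 0}$ and a probability vector $p_\nu$.  The latter is
determined from the former by
\[
  p_\nu = p^X \,, \qquad \text{where} \quad X = \Big\{ y \in [s] \
  \Big| \ \sum_{(\al,\be) \in \Pi} (Q_\nu)_{\al,\be}\, \big( \al(y) -
  \be(y) \big) \geq 0 \Big\} \,.
\]
The root has $Q_\nu = 0$.  Let $\nu'$ be a child of a full node $\nu$.
Among the copies of $y$ that belong to $\nu$, let $\theta_y$ be the
fraction lying to the left of the region of $\nu'$, with $\theta_y =
0$ if there are no such copies.  We then set
\[
  g_{\nu'} = g(p_\nu,\theta) \qquad \text{and} \qquad Q_{\nu'} =
  \max\{ Q_\nu + g_{\nu'},\, 0 \} \,,
\]
where the maximum is taken in each coordinate.

Player B's strategy is now as follows.  When a node $\nu$ is to
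receive its first letter, B secretly draws $b$ independent letters
with distribution $p_\nu$.  These are played in order as the letters
belonging to $\nu$.

The next lemma is Blackwell's argument \cite{blackwell}.  We use the
variant in which negative coordinates are reset to zero after each
step, as in \cite{tammelin}, because it controls every segment of a
branch.

\begin{lemma}\label{lem:branch}
  Let $\nu_0, \nu_1, \dots, \nu_e$ be nodes with regions, each a child
  of the previous one.  Then every coordinate of $g_{\nu_1} + \dots +
  g_{\nu_e}$ is at most $K^2 N^{1/4}$.
\end{lemma}
\begin{proof}
  The set $X$ that defines $p_\nu$ is chosen so that the affine
  function $\theta \mapsto Q_\nu \cdot g(p_\nu,\theta)$ on $[0,1]^s$
  attains its maximum at $1_X$, where it is non-positive.  Hence
  $Q_\nu \cdot g_{\nu'} \leq 0$ for every child $\nu'$, and
  \[
    \|Q_{\nu'}\|^2 \ \leq \ \|Q_\nu + g_{\nu'}\|^2 \ \leq \
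    \|Q_\nu\|^2 + K^4 \,.
  \]
  Since the depth is at most $\sqrt N$, we get $\|Q_\nu\| \leq K^2
  N^{1/4}$ for all $\nu$.  The lemma follows because $g_{\nu_1} +
  \dots + g_{\nu_e} \leq Q_{\nu_e} - Q_{\nu_0} \leq Q_{\nu_e}$ in each
  coordinate.
\end{proof}

\subsection{Two probability estimates}

Fix a deterministic strategy for A.  A {\em marking\/} consists of a
rule $(\al_1,\dots,\al_d)$ of $F$ and a list $\nu_1,\dots,\nu_{d-1}$
of nodes of depth at most $\sqrt N$.  The nodes in the list and their
ancestors are called {\em marked}.  For an unmarked node $\mu$, let
$i(\mu)$ be one more than the number of entries of the list that
precede $\mu$ lexicographically.  For $\tau \leq N$, let $Z_\tau$ be
the sum of the terms $\al_{i(\mu)}(y)$ over those letters $y$ from the
first $\tau$ turns that belong to an unmarked node $\mu$.  The set of
markings and the indices $i(\mu)$ do not depend on the course of the
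game.

\begin{lemma}\label{lem:prob}
  For $N$ large, the following conditions hold simultaneously with
  positive probability.\smallskip

  \noindent{\rm(a)} For every full node $\nu$ and every $y \in [s]$,
  the number of copies of $y$ belonging to $\nu$ differs from $b\,
  (p_\nu)_y$ by at most $2 \sqrt{b \log N}$.\smallskip

  \noindent{\rm(b)} For every marking and every $\tau \leq N$ we have
  $Z_\tau \leq N^{4/5}$.
\end{lemma}
\begin{proof}
  Player B draws at most $N$ samples of $b$ letters.  Conditionally on
  the earlier draws, Hoeffding's inequality \cite{hoeffding} shows
  that a given sample violates the bound in (a) for a given $y$ with
  probability at most $2N^{-8}$.  So (a) fails with probability at
  most $2sN^{-7}$.

  Fix a marking.  The letters played so far determine the node $\mu$
  that receives the next letter, and conditionally on them this letter
  has distribution $p_\mu$.  The increments of $Z_\tau$ lie in
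  $[-K,K]$, and by (\ref{eqn:far}) they have non-positive conditional
  expectations.  The Azuma-Hoeffding inequality \cite{azuma,
    hoeffding} therefore gives
  \[
    \Pr \big( Z_\tau > N^{4/5} \big) \ \leq \ \exp \big( - N^{3/5} /
    (2K^2) \big) \,.
  \]
  There are at most $(b+2)^{\sqrt N}$ nodes of depth at most $\sqrt
  N$, so the number of choices for the marking and $\tau$ is at most
  $NK (b+2)^{K \sqrt N} = \exp(O(\sqrt N \log N))$.  The probability
  that (b) fails thus tends to zero as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
  Assume that the conditions of Lemma~\ref{lem:prob} hold, and let $w$
  be the word after $\tau \leq N$ turns.  Let $(\al_1,\dots,\al_d)$ be
  a rule of $F$ and let $w = u_1 \cdots u_d$ be any factorization.  We
  must show that $\sum_i \al_i(u_i) \leq O(N^{4/5})$.

  The gap between $u_1 \cdots u_i$ and $u_{i+1} \cdots u_d$ will be
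  called the $i$-th {\em cut}.  Let $\nu_i$ be the node that is not
  full at time $\tau$ and whose region contains this cut.  These nodes
  define a marking.  Consider an unmarked node $\mu$ with at least one
  letter.  It is not an ancestor of any $\nu_i$, and it is not a
  descendant of $\nu_i$ because $\nu_i$ is not full.  The $i$-th cut
  therefore lies to the left of the region of $\mu$ if $\nu_i$
  precedes $\mu$, and to the right of it otherwise.  Hence all letters
  of $\mu$ lie in $u_{i(\mu)}$.  The total contribution of the
  unmarked nodes to $\sum_i \al_i(u_i)$ is then $Z_\tau \leq N^{4/5}$.

  The marked nodes form a tree whose leaves are the nodes $\nu_i$.
  Call a marked node {\em regular\/} if it has exactly one marked
  child.  At most $2K$ marked nodes are not regular, and together they
  contribute at most $2K^2 b = O(\sqrt N)$.

  The regular nodes are full.  They split into at most $2K$ maximal
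  descending chains, since each such chain ends at the parent of a
  marked node that is not regular.  The regions of all nodes in one
  chain contain the same cuts, say those numbered $i, i+1, \dots,
  i'-1$.  Let $\nu$ be a node in this chain and $\nu'$ its marked
  child.  These cuts all lie in the region of $\nu'$.  So the letters
  of $\nu$ to the left of that region lie in $u_i$, and the others lie
  in $u_{i'}$.  By Lemma~\ref{lem:prob}(a), the contribution of $\nu$
  is at most
  \[
    b\, (g_{\nu'})_{\al_i,\al_{i'}} + 2 s K \sqrt{b \log N} \,.
  \]
  We sum the first terms along each chain by using
  Lemma~\ref{lem:branch}, and the second terms over at most $\sqrt N$
  full nodes.  It follows that the regular nodes contribute at most
  \[
    2K \cdot b\, K^2 N^{1/4} + \sqrt N \cdot 2 s K \sqrt{b \log N}
    \ = \ O \big( N^{3/4} \sqrt{\log N}\, \big) \,.
  \]
  Adding the three contributions gives $F(w) \leq O(N^{4/5})$.
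\end{proof}

\end{document}
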